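\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Cancellation of periods in the Ichino--Ikeda formula}
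\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F75, 11S40}

\begin{abstract}
Prasanna and Venkatesh tested their conjecture on motivic actions against the Ichino--Ikeda formula. They found, case by case, that the motivic periods and the powers of $\pi$ cancel. They left open why this happens, and whether the square roots cancel as well. In this article we deduce all three cancellations from the unramified local formula, without any classification, over every totally imaginary field. As a consequence their compatibility theorem holds over these fields with no ambiguity by square roots and with no hypothesis on local integrals.
\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{An example in rank one}
\label{sec:example}

Let $A$ be an elliptic curve over an imaginary quadratic field. Suppose that it corresponds to a Bianchi newform, viewed as a harmonic $1$-form $\omega$ on an arithmetic hyperbolic $3$-manifold. Let $P(\omega)$ be the integral of $\omega$ over the cycle defined by the diagonal torus. Up to an algebraic factor, the integrals of Hecke and Rankin give
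\[
\frac{|P(\omega)|^2}{\la \omega,\omega\ra} \ = \ \pi\,\frac{L(1,A)^2}{L(2,{\rm Sym}^2A)}.
\]
Let $\Omega$ be the area of the period lattice of $A$. Conjecturally $L(1,A)$ is an algebraic multiple of $\Omega$, and $L(2,{\rm Sym}^2A)$ is an algebraic multiple of $\pi\Omega^2R$, where $R$ is the regulator of a class in $K_1(A\times A)$. Both $\Omega$ and $\pi$ then drop out, and only $1/R$ is left.

\subsection{Groups of higher rank}
\label{sec:PV}

Let $\Pi$ be a tempered cohomological cuspidal representation of a semisimple group $G$, and let $\cL$ be the motivic cohomology group which should govern $L(1,\Pi,\Ad)$. Prasanna and Venkatesh \cite{PV} conjecture that the exterior algebra of the dual of $\cL$ acts on the $\Pi$-part of the rational cohomology of the locally symmetric space. Suppose that this part is a line in its lowest degree, with harmonic generator $\omega$. Their conjecture predicts that $\la\omega,\omega\ra$ is a rational multiple of the covolume $\vol(\cL)$.

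To test this they integrate $\omega$ over the cycle attached to a subgroup $H$. They take $\GL_n\subset\PGL_{n+1}\times\PGL_n$ or $\SO_n\subset\SO_{n+1}\times\SO_n$ over an imaginary quadratic field, and also treat a variant of the first case over $\Q$. The Ichino--Ikeda conjecture \cite{II} relates the integral $P(\omega)$ to the quotient $L(\frac12,\Pi,S)/L(1,\Pi,\Ad)$, for a certain representation $S$ of the dual group. They assume this conjecture, the conjectures of Deligne and Beilinson, and some working hypotheses on local integrals, and they obtain
\begin{equation}
\label{eqn:PV}
\frac{|P(\omega)|^2}{\la\omega,\omega\ra} \ \in \ \sqrt{\Q}\cdot\vol(\cL)^{-1}.
\end{equation}

Three points are raised in \cite[\S1.4]{PV}. First, the same motivic periods turn up in the two $L$-values, and the authors have ``no satisfactory explanation'' for it. Second, the many powers of $\pi$ cancel. Third, the square classes responsible for the factor $\sqrt\Q$ are expected to cancel too, but this is not proved there.

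\subsection{An explanation}

{\it We show that all three cancellations are forced by the unramified local identity which defines $S$.} Let $\check\rho$ be half the sum of the positive coroots of $G$, and let $S^+$ be the multiset of positive weights of $S$. Theorem~\ref{thm:weights} says that
\begin{equation}
\label{eqn:two}
\sum_{\theta\in S^+}\theta \ = \ 2\check\rho, \qquad\qquad |S^+| \ = \ \dim H+{\rm rank}\,H.
\end{equation}
For the proof we factor the unramified integral into two Igusa integrals over the flag variety of $G$. The second identity comes from the total mass of the flag variety. The first says that these Igusa integrals have degree zero, and this is a consequence of Poincar\'e duality.

The first identity makes the motivic periods cancel (Theorem~\ref{thm:period}). The second takes care of the powers of $\pi$ and of the square roots. We also compute the local integrals that are needed. The outcome is Theorem~\ref{thm:main}: if $\Pi$ and its motive have coefficients in a real number field $E$, then
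\begin{equation}
\label{eqn:ours}
\frac{|P(\omega)|^2}{\la\omega,\omega\ra} \ \in \ E\cdot\vol(\cL)^{-1}.
\end{equation}
This holds over any totally imaginary field, for any triple $(G,H,S)$ as in \S\ref{sec:triples}, and for any coefficient system with an $H$-invariant vector. There is a similar statement when $E$ is not real.

Theorems~\ref{thm:weights} and \ref{thm:period} are unconditional. The relation (\ref{eqn:ours}), like (\ref{eqn:PV}), assumes the existence of a motive and the conjectures of Ichino--Ikeda, Deligne and Beilinson. We do not treat base fields with a real place. In \S\ref{sec:comments} we show that the condition on the coefficient system is needed for the cancellation, and we describe a case where all the assumptions are theorems.

\medskip

The method of proving period relations by comparing the characters of relative invariants of a period matrix is due to Yoshida \cite{Yo}; see Bhagwat--Raghuram \cite{BR} and Deligne--Raghuram \cite{DR} for its use on ratios of Deligne's periods. Proposition~\ref{prop:det} is a form of this method. Besides \cite{PV}, the closest computations are those of Harris \cite{Ha} for unitary groups and of Hara--Namikawa \cite{HN} for $\GL_n$. Product formulas such as (\ref{eqn:half}) were obtained, by the Casselman--Shalika method, by Kato--Murase--Sugano \cite{KMS}, Sakellaridis \cite{Sa} and Wan--Zhang \cite{WZ}, and in any given example (\ref{eqn:two}) can be checked by hand. The unfolding of matrix coefficients along the open orbit comes from \cite{II} and \cite[\S6]{SV}. For archimedean modular symbols of $\GL_{n+1}\times\GL_n$ see Sun \cite{Su} and Li--Liu--Sun \cite{LLS}; the latter also work with the open orbit.

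\section{Strongly tempered triples, motives, and a formula of Denef}

\subsection{Strongly tempered triples}
\label{sec:triples}

Let $G$ be a split semisimple group over $\Q$, of rank $\ell$ and with $N$ positive roots. Let $H\subset G$ be a split connected reductive subgroup of rank $\ell_H$, with degrees $d_1,\dots,d_{\ell_H}$. Thus $|H(\F_q)|=q^{\dim H}\prod_i(1-q^{-d_i})$. Put $\Delta_{H,p}=\prod_i(1-p^{-d_i})^{-1}$, and define $\Delta_{G,p}$ in the same way. Let $S$ be a representation of the dual group $\check G$. We call $(G,H,S)$ a {\it strongly tempered triple} if the following hold.
\begin{enumerate}
\item[(T1)] There is a Borel subgroup $B$ over $\Q$ such that $BH$ is open and $B\cap H=1$. In particular $\dim H=N$.
\item[(T2)] For each $p$-adic field $k$, the matrix coefficients of tempered representations of $G(k)$ are integrable over $H(k)$.
\item[(T3)] For almost all $p$, the zonal spherical function $\Phi_t$ of $G(\Q_p)$ with unitary Satake parameter $t$ satisfies
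\[
\int_{H(\Q_p)}\Phi_t(h)\,dh \ = \ \frac{\Delta_{G,p}}{\Delta_{H,p}}\cdot\frac{\det(1-p^{-1}t\mid\check\g)}{\det(1-p^{-1/2}t\mid S)},
\]
where $H(\Z_p)$ has volume $1$.
\end{enumerate}
The two families of \S\ref{sec:PV} are examples, by \cite{II} and \cite{RNH}. So are the models $(\GL_4\times\GL_2,\ \GL_2\times\GL_2)$ and $({\rm GSp}_6\times{\rm GSp}_4,\ {\rm G}({\rm Sp}_4\times{\rm Sp}_2))$ of \cite{WZ}, after passing to the adjoint group of $G$.

Let $T$ be the quotient of $B$ by its unipotent radical, and let $\cB=B\backslash G$. We declare the roots of $B$ to be {\it negative}, and write $\rho$ for half the sum of the positive roots. For dominant $\lambda\in X^*(T)$, the irreducible representation $V_\lambda$ of highest weight $\lambda$ consists of the regular functions $f$ on $G$ with $f(bg)=\lambda(b)f(g)$. Put
\[
\Lambda^+=\{\lambda : V_\lambda^H\neq0\},\qquad
\cC=\{\nu\in X_*(T): \la\lambda,\nu\ra\geq0 \ \text{ for all } \lambda\in\Lambda^+\}.
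\]
Let $\beta:BH\to T$ send $bh$ to the image of $b$. For $\lambda\in X^*(T)$ set $f_\lambda=\lambda\circ\beta$. This rational function on $G$ is regular if and only if $\lambda\in\Lambda^+$.

\begin{lemma}
\label{lem:cone}
The monoid $\Lambda^+$ is finitely generated, and it generates the group $X^*(T)$. The function $f_{2\rho}$ is regular and vanishes exactly on the complement of $BH$. We have $\la\rho,\nu\ra>0$ for all nonzero $\nu\in\cC$.
\end{lemma}

\begin{proof}
The order of $f_\lambda$ along a prime divisor is linear in $\lambda$. It can be nonzero only for the finitely many divisors outside $BH$. So $\Lambda^+$ is finitely generated by Gordan's lemma.

Consider the determinant of the map $\mathfrak h\to\g/\mathfrak b$ induced by $\Ad(g)$. It transforms by $2\rho$ under $B$. It is invariant under $H$, since $H$ is connected reductive. It is nonzero exactly when $BgH$ is open. Hence it is a nonzero multiple of $f_{2\rho}$, which proves the second assertion. It follows that for any $\lambda$ we have $\lambda+2m\rho\in\Lambda^+$ when $m$ is large. This implies the remaining assertions.
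\end{proof}

\subsection{Motives and their determinants}
\label{sec:motives}

Let $F$ be a totally imaginary number field of degree $2r$, and let $D$ be the absolute value of its discriminant. For each infinite place $v$ fix an embedding $\tau_v$ inducing it. Let $E\subset\C$ be a number field. Motives over $F$ with coefficients in $E$ are understood through their realizations, as in \cite{De}. The infinite Frobenius $F_\infty$ exchanges the Betti realizations $H_\tau$ and $H_{\bar\tau}$. Let $H_B^+\cong\bigoplus_vH_{\tau_v}$ be its fixed space in $\bigoplus_\tau H_\tau$.

For a motive $\cN$ of negative weight, the comparison isomorphism gives an injection
\[
\alpha: \ H_B^+(\cN)\otimes_E\C \ \longrightarrow \ (H_{dR}(\cN)/\Fil^0)\otimes_E\C.
\]
Let $\cL$ be an $E$-structure on its cokernel. Take the image of a basis of $H_B^+(\cN)$ together with lifts of a basis of $\cL$. The determinant of these vectors in an $E$-basis of the target is denoted $c(\cN,\cL)\in\C^\times/E^\times$.

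If the cokernel is zero then $\cN$ is critical, the determinant is Deligne's period $c^+(\cN)$, and Deligne's conjecture \cite{De} asserts that $L(0,\cN)\in E\cdot c^+(\cN)$. Suppose instead that $\cN$ has weight $-2$ and that $L(s,\cN)$ has no pole at $0$. Beilinson's conjecture \cite{Be,Ne} asserts that the regulator identifies the integral motivic cohomology with an $E$-structure $\cL$, and that $L(0,\cN)\in E^\times c(\cN,\cL)$. We allow finitely many Euler factors to be omitted in both statements.

\smallskip

Let $z=(2\rho)(-1)\in\check G$, and let $\cG=(\check G\times{\mathbb G}_m)/\la(z,-1)\ra$, a split group over $E$. Suppose that $z$ acts by $(-1)^d$ on a representation $V$ of $\check G$. Then $V[d]$ denotes its extension to $\cG$ on which $x\in{\mathbb G}_m$ acts by $x^d$.

Let $\lambda=(\lambda_v)$ be a collection of dominant weights, and put $\mu_v=\lambda_v+\rho$. A {\it $\cG$-motive of type $\lambda$} is an exact tensor functor $M$ from representations of $\cG$ to motives, with $M(1[2])=E(1)$, and with the following Hodge types. For each $v$ there is a tensor isomorphism $H_{\tau_v}(M(\cdot))\otimes_E\C\cong(\cdot)\otimes_E\C$ under which the $\theta$-weight space of $V[d]$ has type
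\begin{equation}
\label{eqn:hodge}
\bigl(-\la\mu_v,\theta\ra-\tfrac d2, \ \ \la\mu_v,\theta\ra-\tfrac d2\bigr).
\end{equation}
Since $\mu_v$ is regular, this isomorphism is unique up to the maximal torus.

Call a self-dual representation $V$ {\it adapted to $\lambda$} if $\la\rho,\theta\ra\la\mu_v,\theta\ra>0$ for all $v$ and all nonzero weights $\theta$ of $V$. We then write $V=V_+\oplus V_0\oplus V_-$ according to the sign of $\la\rho,\theta\ra$, so that $V_0$ is the zero weight space. Let $\sigma(V)$ be the sum of the weights of $V_+$. The coadjoint representation $\check\g^*$ is always adapted, with $\sigma(\check\g^*)=2\check\rho$ and with zero weight space $X_*(T)\otimes E$.

Let $V$ be adapted, with $z$ acting trivially, and let $\cN=M(V[2])=\cN_0(1)$. The $v$-component of the target of $\alpha$ is
\[
H_{\tau_v}(\cN_0)_\C/\Fil^1 \ \oplus \ H_{\bar\tau_v}(\cN_0)_\C/\Fil^1 .
\]
Project both summands to their $(0,0)$-parts, identify these by $F_\infty$, and add. This identifies the cokernel of $\alpha$ with $\bigoplus_vV_0\otimes_E\C$. For an Artin motive this normalization makes the regulator of a unit $u$ equal to $\log|u|^2$. We write $R(\cL)$ for the determinant of a basis of $\cL$ in an $E$-basis of $\bigoplus_vV_0$.

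\subsection{Denef's formula}
\label{sec:denef}

Let $f$ be a nonzero section of a line bundle on $\cB$, defined over $\Q$. Choose an embedded resolution of its zero locus which is an isomorphism outside that locus. Let $E_i$ be the components of the total transform. Let $n_i\geq1$ be the multiplicity of $f$ along $E_i$, and let $k_i-1$ be that of the relative canonical divisor. Put $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$, where $E_\emptyset$ is the whole resolution. Apply \cite[Theorem 3.1]{Den} on each residue disc. For almost all $p$, and for the invariant probability measure, this gives
\begin{equation}
\label{eqn:denef}
\int_{\cB(\Z_p)}|f|^s \ = \ \frac1{|\cB(\F_p)|}\sum_I|E_I^\circ(\F_p)|\prod_{i\in I}\frac{p-1}{p^{n_is+k_i}-1}.
\end{equation}

\section{The weights of $S$}

\subsection{}
Our first main result describes the weights of $S$. Let $S^+$ be the multiset of those weights $\theta$ with $\la\rho,\theta\ra>0$.

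\begin{theorem}
\label{thm:weights}
Let $(G,H,S)$ be a strongly tempered triple.
\begin{enumerate}
\item The weights of $S$ are $S^+\sqcup(-S^+)$, and $S^+\subset\cC$.
\item We have $|S^+|=N+\ell_H$, and $\la2\rho,\theta\ra$ is odd for every weight $\theta$ of $S$.
\item We have $\sum_{\theta\in S^+}\theta=2\check\rho$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:weights}}

Take $p$ large. We may assume that (T1) and Lemma~\ref{lem:cone} hold over $\Z_p$, and that $f_\lambda$ has coefficients in $\Z_p$ for all $\lambda\in\Lambda^+$. Give $K=G(\Z_p)$ volume $1$. For $g$ in the open set $B(\Q_p)H(\Q_p)$ let $\nu(g)\in X_*(T)$ be the valuation of $\beta(g)$. If $g\in K$ then $\nu(g)\in\cC$. Define
\[
\Psi_t(g)=p^{\la\rho,\nu(g)\ra}\,t^{\nu(g)},\qquad Z(t)=\int_K\Psi_t(k)\,dk .
\]
Thus $Z$ is a series in the monomials $t^\nu$, $\nu\in\cC$, with nonnegative coefficients. By Lemma~\ref{lem:cone}, $\nu(k)=0$ exactly when the reduction of $k$ lies in $BH$. So the constant term of $Z$ is
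\begin{equation}
\label{eqn:z0}
Z_0 \ = \ \frac{|H(\F_p)|}{|\cB(\F_p)|} \ = \ (1-p^{-1})^\ell\,\frac{\Delta_{G,p}}{\Delta_{H,p}}.
\end{equation}
Put $Y=Z/Z_0$.

\medskip
\noindent{\bf Step 1:} {\it Unfolding.}
Let $\delta_B=|2\rho|^{-1}$ be the modulus character of $B$. Suppose that $\varphi(bg)=\delta_B(b)\varphi(g)$. Then $\varphi$ is a density on $\cB(\Q_p)$, and $H(\Q_p)$ is an open subset of full measure there. Hence $\int_K\varphi=Z_0\int_H\varphi$; the constant is found by integrating over the image of $H(\Z_p)$.

Let $\varphi_t$ be the function which equals $1$ on $K$ and transforms under $B$ like $\Psi_t$. Then
\[
\Phi_t(h)=Z_0\int_H\varphi_t(h'h)\,\varphi_{t^{-1}}(h')\,dh',
\qquad
\int_H\varphi_t=\int_H\varphi_t\Psi_{t^{-1}}=Y(t^{-1}).
\]
For $t=1$ all the integrands are positive, so (T2) shows that $Y(1)$ is finite. Fubini's theorem now gives $\int_H\Phi_t=Z_0\,Y(t)Y(t^{-1})$ for all unitary $t$. By (T3) and (\ref{eqn:z0}),
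\begin{equation}
\label{eqn:full}
Y(t)\,Y(t^{-1}) \ = \ \frac{\prod_{\check\alpha}(1-p^{-1}t^{\check\alpha})}{\prod_\theta(1-p^{-1/2}t^\theta)},
\end{equation}
where $\check\alpha$ runs over all coroots and $\theta$ over all weights of $S$.

\medskip
\noindent{\bf Step 2:} {\it Factorization.}
By (\ref{eqn:full}), $Y(1)$ tends to $1$ as $p$ grows, so we may assume that $Y(1)<2$. The coefficients of $Y$ are nonnegative. Hence $Y-1$ has norm less than $1$ in the Banach algebra of absolutely convergent Fourier series. It follows that $\log Y$ is an absolutely convergent series supported in $\cC\setminus\{0\}$, and that
\begin{equation}
\label{eqn:log}
\log Y(t)+\log Y(t^{-1}) \ = \ \sum_{m\geq1}\frac1m\Bigl(p^{-m/2}\sum_\theta t^{m\theta}-p^{-m}\sum_{\check\alpha}t^{m\check\alpha}\Bigr).
\end{equation}
Indeed, both sides are continuous logarithms of (\ref{eqn:full}) which are real at $t=1$.

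The left hand side has no constant term, so $0$ is not a weight of $S$. If $\theta\neq0$ has multiplicity $m_\theta$ in $S$, the coefficient of $t^\theta$ on the right is $m_\theta p^{-1/2}+O(p^{-1})$. Taking $p$ large, we see that $m_\theta=m_{-\theta}$, and that $m_\theta=0$ unless $\theta\in\pm\,\cC$. With Lemma~\ref{lem:cone} this proves (1). Keeping only the terms $t^\nu$ of (\ref{eqn:log}) with $\la\rho,\nu\ra>0$, we get
\begin{equation}
\label{eqn:half}
Z(t) \ = \ Z_0\cdot\frac{\prod_{\check\alpha>0}(1-p^{-1}t^{\check\alpha})}{\prod_{\theta\in S^+}(1-p^{-1/2}t^\theta)}.
\end{equation}
This is an identity of series. It may be evaluated at $t=p^{-\rho-s\lambda}$ for $\lambda\in\Lambda^+$ and $s\geq0$, where both sides converge absolutely.

\medskip
\noindent{\bf Step 3:} {\it The total mass.}
By definition $Z(p^{-\rho})=1$. With $x=p^{-1/2}$, this reads
\[
\prod_{\theta\in S^+}(1-x^{1+\la2\rho,\theta\ra}) \ = \ (1-x^2)^\ell\,\frac{\prod_i(1-x^{2d_i(H)})}{\prod_i(1-x^{2d_i(G)})}\prod_{\check\alpha>0}(1-x^{2+2\la\rho,\check\alpha\ra}).
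\]
It holds for infinitely many $x$, hence identically. The right hand side vanishes to order $N+\ell_H$ at both $x=1$ and $x=-1$. On the left, the order at $1$ is $|S^+|$, and the order at $-1$ is the number of $\theta\in S^+$ with $\la2\rho,\theta\ra$ odd. This proves (2).

\medskip
\noindent{\bf Step 4:} {\it The degree.}
Let $\lambda\in2\rho+\Lambda^+$ and consider
\[
I(s) \ = \ Z(p^{-\rho-s\lambda}) \ = \ \int_{\cB(\Z_p)}|f_\lambda|^s .
\]
By (\ref{eqn:half}) this is a rational function of $p^{-s}$, of degree $\la\lambda,\,2\check\rho-\sum_{S^+}\theta\ra$. These $\lambda$ span $X^*(T)\otimes\Q$. So it is enough to show that this rational function has a finite nonzero limit as $s\to-\infty$. By (\ref{eqn:denef}), the limit of $|\cB(\F_p)|\,I(s)$ is
\begin{equation}
\label{eqn:limit}
\sum_I(1-p)^{|I|}\,|E_I^\circ(\F_p)| \ = \ \sum_I(-p)^{|I|}\,|E_I(\F_p)|.
\end{equation}

We evaluate this sum by duality, as in Denef--Meuser \cite{DM}. The locus in $\cB$ where $f_\lambda$ does not vanish is isomorphic to $H$. Hence for all $m\geq1$,
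\[
p^{mN}\prod_i(1-p^{-md_i}) \ = \ |H(\F_{p^m})| \ = \ \sum_I(-1)^{|I|}\,|E_I(\F_{p^m})|.
\]
By the Lefschetz formula each term is a finite linear combination of functions $m\mapsto c^m$ with $c\neq0$. Such functions are linearly independent, so the identity persists at $m=-1$. Each nonempty $E_I$ is smooth and projective of pure dimension $N-|I|$. By Poincar\'e duality, the value of $|E_I(\F_{p^m})|$ at $m=-1$ is $p^{|I|-N}|E_I(\F_p)|$. Therefore (\ref{eqn:limit}) equals $\prod_i(1-p^{d_i})$, which is not zero. This proves (3). \qed

\section{Period relations over totally imaginary fields}

\subsection{}
Write $x\sim y$ if $x/y$ lies in the group generated by $E^\times$ and $i$. We now turn Theorem~\ref{thm:weights} into a relation between periods.

\begin{theorem}
\label{thm:period}
Let $(G,H,S)$ be a strongly tempered triple. Let $M$ be a $\cG$-motive over $F$ of type $\lambda$, where $\lambda_v\in\Lambda^+$ for all $v$. Then $M(S[1])$ is critical. For any $E$-structure $\cL$ on the cokernel attached to $M(\check\g^*[2])$ we have
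\[
\frac{c^+(M(S[1]))}{c(M(\check\g^*[2]),\cL)} \ \sim \ \pi^{-r(N+\ell-\ell_H)}\ D^{(\ell-\ell_H)/2}\ R(\cL)^{-1}.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:period}}

We first compute each determinant separately.

\begin{proposition}
\label{prop:det}
Let $M$ be a $\cG$-motive of type $\lambda$. Suppose that each fibre functor $H_{\tau_v}\circ M$ is isomorphic over $E$ to the forgetful functor. Then there is a point $a$ of the dual torus $\check T(\C)$ with the following property. Let $d\in\{1,2\}$, and let $V$ be adapted to $\lambda$, with $z$ acting by $(-1)^d$. Then
\[
c(M(V[d]),\cL) \ \sim \ \pi^{rd\dim V/2}\ D^{-\dim(V/V_-)/2}\ a^{\sigma(V)}\,R(\cL).
\]
For $d=1$ the motive is critical, and $R(\cL)$ is read as $1$.
\end{proposition}

\begin{proof}
The de~Rham realization defines a $\cG$-torsor over $F\otimes_\Q E$. As the $\mu_v$ are regular, the Hodge filtration reduces it to a split Borel subgroup. So it is trivial, by Hilbert's Theorem 90. We trivialize it so that the filtration is stable under the Borel subgroup of negative roots.

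The number $\la\mu_v,\theta\ra$ lies in $\frac d2+\Z$. So by (\ref{eqn:hodge}) and adaptedness, $\Fil^0$ is $V_-$ at $\tau_v$. At $\bar\tau_v$ the role of $\mu_v$ is played by $-w_0\mu_v$, where $w_0$ is the longest Weyl element. Since $-w_0$ fixes $\rho$ and permutes the weights of $V$, the space $\Fil^0$ is $V_-$ there too. Hence $H_{dR}/\Fil^0=F\otimes_\Q(V/V_-)$. We shall compute in the basis of $\bigoplus_\tau(V/V_-)_\C$ given by a basis of $V/V_-$. The passage to an $E$-basis of $F\otimes_\Q(V/V_-)$ contributes the stated power of $D$, up to a power of $i$.

Fix $v$ and write $\tau=\tau_v$. Trivialize $H_\tau\circ M$ over $E$, and carry this trivialization to $\bar\tau$ by $F_\infty$. The comparison isomorphisms at $\tau$ and $\bar\tau$ become points of $\cG(\C)$, which act on $E(1)$ by $2\pi i$ and $-2\pi i$, up to a common factor in $E^\times$. That factor can be removed by a point of the split torus of $\cG$. So these points act on $V[d]$ as
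\[
(2\pi i)^{d/2}\,g \qquad\text{and}\qquad i^d\,(2\pi i)^{d/2}\,g',
\]
with $g,g'\in\check G(\C)$ independent of $V$.

Since $F_\infty$ exchanges the types $(p,q)$ and $(q,p)$, the two Hodge filtrations are opposed on the Betti side. The Bruhat decomposition therefore gives
\[
g \ = \ u\,a_v\,\dot w_0\,u'\,g'.
\]
Here $u,u'$ lie in the negative unipotent subgroup, $a_v\in\check T(\C)$, and $\dot w_0$ is a rational representative of $w_0$.

Change the variable in the source of $\alpha$ by $y=\dot w_0u'g'x$. This has determinant $1$, because $\check G$ is semisimple. In the variable $y$ the Hodge decomposition is the one in (\ref{eqn:hodge}). In the target apply $u^{-1}$ to the first summand and $\dot w_0u'$ to the second. These maps have rational determinants. The $v$-component of $\alpha$ becomes
\[
V\longrightarrow V/V_-\oplus V/V_+,\qquad y\longmapsto(2\pi i)^{d/2}\,(a_vy,\ i^dy).
\]

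If $d=1$ then $V_0=0$. The map is bijective, with determinant $\sim\pi^{\dim V/2}a_v^{\sigma(V)}$. If $d=2$, the identification of the cokernel in \S\ref{sec:motives} sends $(y',y'')$ to $y'_0+y''_0$. In the coordinates $(y'_+,\,y'_0,\,y''_-,\,y'_0+y''_0)$ the matrix defining $c$ is block triangular. Its diagonal blocks have determinants $\pm(2\pi i)^{\dim V}a_v^{\sigma(V)}$, one for each $v$, and $R(\cL)$. So we may take $a=\prod_va_v$.
\end{proof}

Now let $M$ be as in Theorem~\ref{thm:period}. By parts (1) and (2) of Theorem~\ref{thm:weights}, $S$ is self-dual, $z$ acts on it by $-1$, and $\la\lambda_v+\rho,\theta\ra>0$ for $\theta\in S^+$. So $S$ is adapted to $\lambda$. If the Betti fibre functors are trivial, Proposition~\ref{prop:det} and Theorem~\ref{thm:weights} give
\begin{align*}
c^+(M(S[1])) \ &\sim \ \pi^{r(N+\ell_H)}\,D^{-(N+\ell_H)/2}\,a^{2\check\rho},\\
c(M(\check\g^*[2]),\cL) \ &\sim \ \pi^{r(2N+\ell)}\,D^{-(N+\ell)/2}\,a^{2\check\rho}\,R(\cL).
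\end{align*}
The theorem follows on dividing.

In general the Betti fibre functors define torsors under the connected group $\cG$. Their product is a geometrically integral variety over $E$. Hence it has points over two number fields $E',E''\subset\C$ containing $E$, with $E'(i)\cap E''=E$. Let $x$ be the quotient of the two sides of the asserted relation. Extending coefficients to $E'$ gives $x\in E'(i)$. Extending them to $E''$ gives $i^mx\in E''$ for some $m$. Thus $i^mx\in E$. \qed

\section{The prediction of Prasanna and Venkatesh}

\subsection{Harmonic forms and their periods}
\label{sec:forms}

Fix a strongly tempered triple. Let $K\subset G(\C)$ now be a maximal compact subgroup such that $K_H=K\cap H(\C)$ is maximal compact in $H(\C)$. Put $\p=i\,{\rm Lie}(K)$ and $\p_H=i\,{\rm Lie}(K_H)$, and identify $\p\otimes_\R\C$ with $\g_\C$.

Fix an invariant symmetric $\Q$-bilinear form on $\g$ which is positive definite on $\p$. It gives a Riemannian metric on the symmetric space. It also gives a metric on $X_*(T)\otimes\R$; let $\delta$ be the covolume of $X_*(T)$. The covolume of $\cL$ in $\bigoplus_vX_*(T)\otimes\C$ is then
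\[
\vol(\cL) \ = \ \delta^r\,|R(\cL)|.
\]

Let $\Pi$ be a tempered cuspidal representation of $G(\A_F)$ which has cohomology with coefficients in the dual of
\[
W=\bigotimes_vW_v,\qquad W_v=V_{\lambda_v}\otimes\overline{V_{\lambda_v}^*},\qquad\lambda_v\in\Lambda^+ .
\]
We recall its archimedean components from \cite[Chapter III]{BW}, and drop $v$ from $\lambda_v$. The representation $\Pi_v$ is realized on functions with
\begin{equation}
\label{eqn:induced}
\varphi(bg) \ = \ \frac{\lambda(b)}{\overline{\lambda(b)}}\cdot\frac{\varphi(g)}{\overline{(2\rho)(b)}},
\end{equation}
and its inner product is $\int_K\varphi\,\overline{\varphi'}\,dk$, where $dk$ has mass $1$. Its lowest cohomology is the line ${\rm Hom}_K(\wedge^N\g_\C\otimes W_v,\Pi_v)$.

A $K$-invariant inner product on $V_\lambda$ identifies $W_v$ with $V_\lambda\otimes V_\lambda$ as a representation of $K$. Let $\xi_0$ be a linear form of norm $1$ on $\wedge^N\g_\C$ which factors through $\wedge^N(\g_\C/\mathfrak b_\C)$. Let $x_0$ be a linear form of norm $1$ on $V_\lambda$ which is proportional to evaluation at the identity. The line above is spanned by
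\[
\omega_v(\xi\otimes x\otimes y)(k) \ = \ \xi_0(k\xi)\,x_0(kx)\,x_0(ky),\qquad k\in K.
\]
Summing over an orthonormal basis shows that $\omega_v$ has norm $1$.

Suppose that $E$ is stable under complex conjugation, and that $\Pi_v$ has a model over $E$ for each finite $v$. Let $\phi_f=\otimes\phi_v$ be a nonzero vector in these models. Then $\omega=(\otimes_v\omega_v)\otimes\phi_f$ is a harmonic form of degree $rN$ with values in $W^*$. Let $e_v\in V_{\lambda_v}^H$ be a unit vector. We put
\[
P(\omega) \ = \ \int_{Y_H}\bigl\la\omega,\ \otimes_v(e_v\otimes e_v)\bigr\ra,\qquad
Y_H=H(F)\backslash H(\A_F)/K_H^r\,U,
\]
where $U$ is a compact open subgroup fixing $\phi_f$. The dimension of $Y_H$ is $rN$.

Finally we recall the Ichino--Ikeda formula. Let $\Sigma$ be a large finite set of places. Put $\Delta_H^\Sigma=\prod_i\zeta_F^\Sigma(d_i)$, where $\zeta_F^\Sigma(1)$ means the residue, and define $\Delta_G^\Sigma$ likewise. Use Tamagawa measures, and factor $dh=\prod dh_v$ so that $H(\mathcal O_v)$ has volume $1$ for $v\notin\Sigma$. The formula asserts that there is $c_\Pi\in\Q^\times$ such that, for factorizable $\phi\in\Pi$,
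\begin{equation}
\label{eqn:II}
\frac{|\int_{[H]}\phi|^2}{\int_{[G]}|\phi|^2} \ = \ c_\Pi\,\frac{\Delta_G^\Sigma}{\Delta_H^\Sigma}\,\frac{L^\Sigma(\frac12,\Pi,S)}{L^\Sigma(1,\Pi,\Ad)}\prod_{v\in\Sigma}\int_{H(F_v)}\frac{\la h\phi_v,\phi_v\ra}{\la\phi_v,\phi_v\ra}\,dh_v .
\end{equation}

\begin{theorem}
\label{thm:main}
Let $\Pi$ and $\omega$ be as above. Assume the following.
\begin{enumerate}
\item The formula {\rm(\ref{eqn:II})} holds for $\Pi$.
\item There is a $\cG$-motive $M$ of type $\lambda$, with coefficients in $E$, such that $L^\Sigma(s,M(V[d]))=L^\Sigma(s+\frac d2,\Pi,V)$.
\item Deligne's conjecture holds for $M(S[1])$. Beilinson's conjecture holds for $M(\check\g^*[2])$, with $E$-structure $\cL$.
\end{enumerate}
Then
\[
\frac{|P(\omega)|^2}{\la\omega,\omega\ra}\cdot\delta^rR(\cL) \ \in \ E\cup iE.
\]
In particular, if $E\subset\R$ then $|P(\omega)|^2/\la\omega,\omega\ra$ lies in $E\cdot\vol(\cL)^{-1}$.
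\end{theorem}

For $E=\Q$, $r=1$ and $\lambda=0$ this is (\ref{eqn:PV}) with $\sqrt\Q$ replaced by $\Q$.

\subsection{The local integrals}

Let $\eta_G$ and $\eta_H$ be invariant top-degree forms defined over $\Q$. They give measures $|\eta\wedge\bar\eta|$ on the complex groups, and densities $|\eta|$ on the compact forms and on $\p$ and $\p_H$. Up to a power of $2$, the measure on the complex group is the product of the other two. By Macdonald's formula \cite{Ma},
\begin{equation}
\label{eqn:volumes}
\vol(K)\in\pi^{N+\ell}\,\Q^\times,\qquad\vol(K_H)\in\pi^{(N+\ell_H)/2}\,\Q^\times .
\end{equation}
Opposite root spaces of $\g$ form hyperbolic planes. So the Riemannian density on $\p$ is a rational multiple of $\delta\,|\eta_G|$. Let $\vol(\cB)$ be the mass of the $K$-invariant measure on $\cB(\C)$ whose density at the base point is $|\xi_0\wedge\bar\xi_0|$. It is a rational multiple of the quotient of the Riemannian volumes of $K$ and of a maximal torus. Hence $\vol(\cB)\in\pi^N\Q^\times$.

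\begin{lemma}
\label{lem:arch}
Let $v$ be infinite. Let $\xi\in\wedge^N\p_H$ satisfy $|\eta_H(\xi)|=1$, and put $\varphi=\omega_v(\xi\otimes e_v\otimes e_v)$. Then
\[
\int_{H(\C)}\la h\varphi,\varphi\ra\,|\eta_H\wedge\bar\eta_H| \ = \ \frac{\vol(\cB)}{(\dim V_{\lambda_v})^2}.
\]
\end{lemma}

\begin{proof}
Put $A(g)=\xi_0(g\xi)$ and $C(g)=x_0(ge_v)$. These are nonzero multiples of $f_{2\rho}$ and $f_{\lambda_v}$, and $\varphi=AC^2$ on $K$. The restriction of $\xi_0$ to $\wedge^N\mathfrak h_\C$ is $A(1)\eta_H$, up to a number of modulus $1$. So for a function $\varphi'$ with $\varphi'(bg)=|(2\rho)(b)|^{-2}\varphi'(g)$ we have
\[
\int_{H(\C)}\varphi' \ = \ \kappa\int_K\varphi',\qquad\kappa=\vol(\cB)/|A(1)|^2 .
\]

Let $\Psi=\overline C/(AC)$, which is right invariant under $H(\C)$. By (\ref{eqn:induced}) the formula above applies to $\varphi\Psi$. On $K$ we have $\varphi\Psi=|C|^2$, and the integral of this function is $1/\dim V_{\lambda_v}$ by Schur orthogonality. Hence $\varphi$ is integrable over $H(\C)$, and
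\[
\Bigl|\int_{H(\C)}\varphi\Bigr| \ = \ \frac{\kappa\,|A(1)|}{\dim V_{\lambda_v}}.
\]
The same formula gives $\la h\varphi,\varphi\ra=\kappa^{-1}\int_{H(\C)}\varphi(h'h)\overline{\varphi(h')}\,dh'$. By Fubini's theorem the required integral is $\kappa^{-1}|\int_{H(\C)}\varphi|^2$, which is the stated number.
\end{proof}

\begin{lemma}
\label{lem:finite}
Let $v$ be finite. For a Haar measure which gives rational volume to compact open subgroups, the integral of $\la h\phi_v,\phi_v\ra/\la\phi_v,\phi_v\ra$ over $H(F_v)$ lies in $E$.
\end{lemma}

\begin{proof}
The complex conjugate and the contragredient of the $E$-model of $\Pi_v$ become isomorphic over $\C$, so they are isomorphic over $E$. Thus the integrand is a matrix coefficient with values in $E$. By the Cartan decomposition the integral is a rational combination of finitely many sums
\[
\sum_\nu\vol\bigl(H(\mathcal O_v)\,\nu(\varpi_v)\,H(\mathcal O_v)\bigr)\ m(\nu(\varpi_v)).
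\]
Here $\nu$ runs over the dominant cocharacters of $H$, and $m$ is a matrix coefficient with values in $E$. These sums converge absolutely by (T2).

By Casselman's asymptotic theorem \cite[\S4]{Ca}, the range of summation is a finite disjoint union of translates of free monoids, on each of which the summand is an exponential polynomial. On each piece multiply the summand by $x^{|\nu|}$, where $|\nu|$ is the sum of the coordinates. The resulting power series has coefficients in $E$ and is a rational function of $x$. So it lies in $E(x)$. By Abel's theorem the sum over the piece is its value at $x=1$, which lies in $E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $d_0g$ be the measure on $G(\A_F)$ which is $|\eta_G\wedge\bar\eta_G|$ at the infinite places and gives rational volume to compact open subgroups of the finite part. The Tamagawa measure is a rational multiple of $D^{-\dim G/2}(\Delta_G^\Sigma)^{-1}d_0g$. The same holds for $H$. When (\ref{eqn:II}) is rewritten with $d_0g$ and $d_0h$, the factors $\Delta^\Sigma$ disappear, and the right hand side acquires the factor
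\[
D^{(\dim H-\dim G)/2} \ = \ D^{-(N+\ell)/2}.
\]

Apply this to $\phi=(\otimes_v\varphi_v)\otimes\phi_f$, with $\varphi_v$ as in Lemma~\ref{lem:arch}. Recall that each $\omega_v$ has norm $1$. Up to nonzero rational factors,
\[
|P(\omega)|=\vol(K_H)^{-r}\,\Bigl|\int_{[H]}\phi\,d_0h\Bigr|,\qquad
\la\omega,\omega\ra=\frac{\delta^r}{\vol(K)^r}\cdot\frac{\int_{[G]}|\phi|^2\,d_0g}{\prod_v\la\varphi_v,\varphi_v\ra}.
\]
By (\ref{eqn:volumes}) the compact groups contribute $\pi^{r(\ell-\ell_H)}$ to the quotient. By Lemma~\ref{lem:arch} the infinite places contribute $\pi^{rN}$. By Lemma~\ref{lem:finite} the finite places contribute an element of $E$. Therefore
\[
\frac{|P(\omega)|^2}{\la\omega,\omega\ra} \ \in \ E\cdot\pi^{r(N+\ell-\ell_H)}\,\delta^{-r}\,D^{-(N+\ell)/2}\ \frac{L^\Sigma(\frac12,\Pi,S)}{L^\Sigma(1,\Pi,\Ad)}.
\]

By assumptions (2) and (3), the quotient of $L$-values is an element of $E$ times the quotient computed in Theorem~\ref{thm:period}. The powers of $\pi$ cancel. The remaining power of $D$ is $D^{-(N+\ell_H)/2}$. This is rational, because $N=\dim H$ has the same parity as $\ell_H$. The first assertion follows, and the second follows by taking absolute values. \qed

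\section{Comments on the hypotheses}
\label{sec:comments}

\subsection{When the coefficient system has no invariant vector}

The condition $\lambda_v\in\Lambda^+$ was imposed so that $P(\omega)$ makes sense. For $\GL_{n+1}\times\GL_n$ it is the usual interlacing condition. It is also exactly the condition under which the exponents of the two periods agree.

\begin{proposition}
Let $\lambda$ be dominant, and let $\sigma_\lambda$ be the sum of the weights $\theta$ of $S$ with $\la\lambda+\rho,\theta\ra>0$. Then $\sigma_\lambda=2\check\rho$ if and only if $V_\lambda^H\neq0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:weights}, no weight of $S$ is orthogonal to $\lambda+\rho$, and $2\check\rho-\sigma_\lambda$ is twice the sum of those $\theta\in S^+$ with $\la\lambda+\rho,\theta\ra<0$. Pairing with $\rho$, we see that $\sigma_\lambda=2\check\rho$ if and only if $\lambda+\rho$ is positive on $S^+$. This holds when $\lambda\in\Lambda^+$.

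Conversely, suppose that it holds. By (\ref{eqn:half}), $\lambda+\rho$ is positive on every nonzero exponent occurring in $Z$. Let $X$ be a geometric prime divisor of $G$ outside $BH$. For infinitely many $p$ there is a point $k\in G(\Z_p)$ which meets $X$ transversally, at a smooth point lying on no other such divisor. The exponent $\nu(k)$ occurs in $Z$, and $\la\lambda',\nu(k)\ra={\rm ord}_Xf_{\lambda'}$ for all $\lambda'$. The integral $Z(1)=\int|f_{2\rho}|^{-1/2}$ converges, which forces ${\rm ord}_Xf_{2\rho}=1$. Hence ${\rm ord}_Xf_\lambda>-\frac12$. So $f_\lambda$ is regular.
\end{proof}

\subsection{When $\Pi$ is induced from Hecke characters}

Take $G=\PGL_{n+1}\times\PGL_n$ and $H=\GL_n$ over a CM field $F$. In this case (\ref{eqn:II}) follows from Rankin--Selberg theory; see \cite[\S18.4]{SV}. Let $\Pi$ be as in \S\ref{sec:forms}. Suppose that its two factors are automorphically induced from Hecke characters of cyclic CM extensions $F_1$ and $F_2$ of $F$, of degrees $n+1$ and $n$.

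For $E$ large enough, $M$ exists as a motive with complex multiplication. The motive $M(S[1])$ is a sum of motives induced from Hecke characters of CM fields. The adjoint motive is a sum of critical motives of the same kind and of the Artin motives belonging to $\zeta_{F_1}/\zeta_F$ and $\zeta_{F_2}/\zeta_F$. Let $\cL$ be spanned by the relative units. The formulas for $L$-values required in (3) are then Blasius's theorem \cite{Bl} and the class number formula. Theorem~\ref{thm:main} thus gives, without any conjecture,
\[
\frac{|P(\omega)|^2}{\la\omega,\omega\ra} \ \in \ \overline\Q\cdot\frac{R_F^2}{R_{F_1}R_{F_2}},
\]
where $R_F$, $R_{F_1}$ and $R_{F_2}$ are Dirichlet's regulators.

\begin{thebibliography}{1000000}

\bibitem[Bei85]{Be} Beilinson, A., {\it Higher regulators and values of $L$-functions.} J. Soviet Math., 30 (1985), 2036--2070.

\bibitem[BhRa13]{BR} Bhagwat, C., and Raghuram, A., {\it Ratios of periods for tensor product motives.} Math. Res. Lett., 20 (2013), 615--628.

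\bibitem[Bla86]{Bl} Blasius, D., {\it On the critical values of Hecke $L$-series.} Ann. of Math., 124 (1986), 23--63.

\bibitem[BoWa00]{BW} Borel, A., and Wallach, N., {\it Continuous cohomology, discrete subgroups, and representations of reductive groups.} Second edition, Amer. Math. Soc., 2000.

\bibitem[Cas95]{Ca} Casselman, W., {\it Introduction to the theory of admissible representations of $p$-adic reductive groups.} Notes, 1995.

\bibitem[Del79]{De} Deligne, P., {\it Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales.} Proc. Sympos. Pure Math., 33, Part 2 (1979), 313--346.

\bibitem[DeRa24]{DR} Deligne, P., and Raghuram, A., {\it Motives, periods, and functoriality.} arXiv:2403.03342.

\bibitem[Den87]{Den} Denef, J., {\it On the degree of Igusa's local zeta function.} Amer. J. Math., 109 (1987), 991--1008.

\bibitem[DeMe91]{DM} Denef, J., and Meuser, D., {\it A functional equation of Igusa's local zeta function.} Amer. J. Math., 113 (1991), 1135--1152.

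\bibitem[HaNa22]{HN} Hara, T., and Namikawa, K., {\it A motivic interpretation of Whittaker periods for $\GL_n$.} arXiv:2208.08716.

\bibitem[HarM13]{Ha} Harris, M., {\it $L$-functions and periods of adjoint motives.} Algebra Number Theory, 7 (2013), 117--155.

\bibitem[HarR14]{RNH} Harris, R. N., {\it The refined Gross--Prasad conjecture for unitary groups.} Int. Math. Res. Not., (2014), 303--389.

\bibitem[IcIk10]{II} Ichino, A., and Ikeda, T., {\it On the periods of automorphic forms on special orthogonal groups and the Gross--Prasad conjecture.} Geom. Funct. Anal., 19 (2010), 1378--1425.

\bibitem[KMS03]{KMS} Kato, S., Murase, A., and Sugano, T., {\it Whittaker--Shintani functions for orthogonal groups.} Tohoku Math. J., 55 (2003), 1--64.

\bibitem[LLS24]{LLS} Li, J.-S., Liu, D., and Sun, B., {\it Period relations for Rankin--Selberg convolutions for $\GL(n)\times\GL(n-1)$.} Compos. Math., 160 (2024).

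\bibitem[Mac80]{Ma} Macdonald, I. G., {\it The volume of a compact Lie group.} Invent. Math., 56 (1980), 93--95.

\bibitem[Nek94]{Ne} Nekov\'a\v r, J., {\it Beilinson's conjectures.} Proc. Sympos. Pure Math., 55, Part 1 (1994), 537--570.

\bibitem[PrVe21]{PV} Prasanna, K., and Venkatesh, A., {\it Automorphic cohomology, motivic cohomology, and the adjoint $L$-function.} Ast\'erisque, 428 (2021); arXiv:1609.06370.

\bibitem[Sak13]{Sa} Sakellaridis, Y., {\it Spherical functions on spherical varieties.} Amer. J. Math., 135 (2013), 1291--1381.

\bibitem[SaVe17]{SV} Sakellaridis, Y., and Venkatesh, A., {\it Periods and harmonic analysis on spherical varieties.} Ast\'erisque, 396 (2017).

\bibitem[Sun17]{Su} Sun, B., {\it The nonvanishing hypothesis at infinity for Rankin--Selberg convolutions.} J. Amer. Math. Soc., 30 (2017), 1--25.

\bibitem[WaZh21]{WZ} Wan, C., and Zhang, L., {\it Periods of automorphic forms associated to strongly tempered spherical varieties.} arXiv:2102.03695.

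\bibitem[Yos01]{Yo} Yoshida, H., {\it Motives and Siegel modular forms.} Amer. J. Math., 123 (2001), 1171--1197.

\end{thebibliography}
\end{document}
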